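\documentclass[12pt,reqno,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[height=23.4cm,width=17cm,hmarginratio={1:1}]{geometry}
\usepackage{hyperref}
\allowdisplaybreaks[1]

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem*{thmA}{Theorem A}
\theoremstyle{definition}
\newtheorem{defi}{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\CC}{\mathbb C}
\newcommand{\p}{\partial}
\newcommand{\e}{\epsilon}
\newcommand{\bt}{\mathbf t}
\newcommand{\bbt}{\bar{\mathbf t}}
\newcommand{\bs}{\mathbf s}
\newcommand{\bbs}{\bar{\mathbf s}}
\newcommand{\bT}{\mathbf T}
\newcommand{\ba}{\mathbf a}
\newcommand{\cH}{\mathcal H}
\newcommand{\cF}{\mathcal F}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\tX}{\widetilde X}
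\newcommand{\tY}{\widetilde Y}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\diag}{diag}

\begin{document}
\title{Factorization of Toda tau-functions and cubic Hodge integrals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Dubrovin and Yang showed that the Toda tau-function of a solution to the discrete KdV hierarchy
is a product of two factors when half of the Toda times vanish.
We prove an $m$-fold factorization for the two-dimensional Toda hierarchy,
which covers every fractional Volterra hierarchy. We then remove the restriction on the times,
by showing that for a cyclically graded solution each Schur coefficient of the full tau-function factorizes.
The hypothesis of the $m$-fold factorization is proved to be necessary for all Hermitian solutions and,
when $m=2$, for all complex solutions of the Toda lattice hierarchy.
As applications, we give a closed formula for the Calabi--Yau cubic Hodge integrals
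with arbitrary parameter, and extend the Hodge--GUE correspondence to $m$-hypermaps.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The discrete KdV (or Volterra) hierarchy is a reduction of the Toda lattice hierarchy.
It governs both the GUE partition function with even couplings and a particular family of
cubic Hodge integrals~\cite{DLYZ}. A solution to it has two tau-functions: an intrinsic one,
$\tau^{\rm dKdV}_n$, and the Toda tau-function~$\tau_n$.
The main theorem of Dubrovin and Yang~\cite[Theorem~1]{DY} says that
\begin{equation}\label{DYformula}
\tau_n=\tau^{\rm dKdV}_n\,\tau^{\rm dKdV}_{n+1},
\end{equation}
up to the exponential of an affine function, provided that the Toda times attached to the odd
powers of the Lax operator are zero. The discrete KdV hierarchy is one member of the family of
fractional Volterra hierarchies~\cite{LZZ}, and this family governs all cubic Hodge integrals
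satisfying the Calabi--Yau condition~\cite{LYZZ,T20}.
In this paper we extend~\eqref{DYformula} to the whole family and to all times,
examine when such a factorization is possible, and apply the results to Hodge integrals and hypermaps.

\subsection{The two-dimensional Toda hierarchy and its reductions}
Let $R$ be a commutative $\QQ$-algebra and $\Lambda$ the shift $f_n\mapsto f_{n+1}$.
We identify an operator $A=\sum_k a_k(n)\Lambda^k$ with the $\ZZ\times\ZZ$ matrix $A_{n,n+k}=a_k(n)$.
Its order is the largest $k$ with $a_k\ne0$. We write $A_+$ for the sum of the terms with $k\ge0$,
and $A_-=A-A_+$. Let
\[
L=\Lambda+\sum_{k\le0}u_k(n)\Lambda^k,\qquad
\bar L=\sum_{k\ge-1}\bar u_k(n)\Lambda^k,\qquad \bar u_{-1}(n)\ \text{invertible}.
\]
The two-dimensional (2D) Toda hierarchy~\cite{UT} consists of the commuting flows
\begin{equation}\label{toda}
\frac{\p A}{\p t_k}=\bigl[(L^k)_+,A\bigr],\qquad
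\frac{\p A}{\p\bar t_k}=-\bigl[(\bar L^k)_-,A\bigr],\qquad A\in\{L,\bar L\},\quad k\ge1.
\end{equation}
Initial data with entries in $R$ determine a unique solution with entries in $R[[\bt,\bbt]]$.
The Toda lattice hierarchy is the case $L=\bar L=\Lambda+v_n+w_n\Lambda^{-1}$, in which the flows
$t_k$ and $\bar t_k$ coincide.

Fix an integer $m\ge2$; congruences are taken modulo~$m$. Put $X=L^m$ and $Y=\bar L^m$.
By the \emph{slice} we mean the locus
\[
t_{mk}=s_k,\quad \bar t_{mk}=\bar s_k\quad(k\ge1),\qquad t_k=\bar t_k=0\quad(k\not\equiv0).
\]

\begin{defi}
A solution is \emph{split} if the initial values of $X$ and $Y$ contain only powers of~$\Lambda^m$.
It is \emph{graded} if the initial values of $L\Lambda^{-1}$ and $\bar L\Lambda$ contain only powers of~$\Lambda^m$.
\end{defi}

A graded solution is split. The operators in $\Lambda^m$ form an algebra that is stable under
$A\mapsto A_\pm$, so both properties persist on the slice.
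For $0\le r<m$ put $A^{(r)}=(A_{mi+r,\,mj+r})_{i,j\in\ZZ}$.
If the solution is split, each pair $(X^{(r)},Y^{(r)})$ solves~\eqref{toda} in the times $\bs,\bbs$.

The discrete KdV hierarchy is the graded case $m=2$, $L=\bar L=\Lambda+w_n\Lambda^{-1}$.
More generally, consider the fractional Volterra operator
\[
P=e^{a\e\p_x}+w(x)\,e^{-b\e\p_x},\qquad a,\,b,\,a+b\in\CC\setminus\{0\}.
\]
Take any $m$, put $\delta=(a+b)\e/m$, and read a function $f(x)$ as the sequence $f(x+n\delta)$.
The fractional powers $L=P^{(a+b)/(ma)}$ and $\bar L=P^{(a+b)/(mb)}$ of~\cite{LZZ} are then graded,
and the flows on the slice form the fractional Volterra hierarchy, with times rescaled by~$\e$.
If $a,b$ are positive integers and $m=a+b$, then $L^a=\bar L^b$, and the ambient solution
belongs to the bigraded Toda hierarchy~\cite{C}.

\subsection{Tau-functions}
For two operators put
\[
\omega_n(A,B)=\sum_{i<n\le j}A_{ij}B_{ji}.
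\]
All such sums below are finite. A \emph{tau-function} of a solution to~\eqref{toda} is a sequence of
invertible series $\tau_n(\bt,\bbt)$ such that
\begin{gather}
\frac{\p^2\log\tau_n}{\p t_k\p t_l}=\omega_n(L^k,L^l),\qquad
\frac{\p^2\log\tau_n}{\p t_k\p\bar t_l}=\omega_n(L^k,\bar L^l),\qquad
\frac{\p^2\log\tau_n}{\p\bar t_k\p\bar t_l}=\omega_n(\bar L^k,\bar L^l),\label{tau1}\\
\frac{\p}{\p t_k}\log\frac{\tau_{n+1}}{\tau_n}=(L^k)_{nn},\qquad
\frac{\p}{\p\bar t_k}\log\frac{\tau_{n+1}}{\tau_n}=(\bar L^k)_{nn},\label{tau2}\\
\frac{\tau_{n+1}\tau_{n-1}}{\tau_n^2}=\bar L_{n,n-1}.\label{tau3}
\end{gather}
This is the usual tau-function of~\cite{UT}; a construction is given in Lemma~\ref{finite}.
The relations determine it up to a factor $c_0c_1^ne^{\ell}$, where $c_0,c_1\in R^\times$ and
$\ell$ is a linear form in the times that does not depend on~$n$.

\begin{defi}\label{reduced}
A \emph{reduced tau-function} of a split solution is a sequence $\sigma_n(\bs,\bbs)$ such that
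$(\sigma_{m\nu+r})_{\nu\in\ZZ}$ is a tau-function of $(X^{(r)},Y^{(r)})$ for each $r$, and
\begin{equation}\label{link}
\frac{\sigma_{n+m}\,\sigma_{n-1}}{\sigma_{n+m-1}\,\sigma_n}=\bar L_{n,n-1}
\end{equation}
on the slice. For a graded solution, $\sigma_n$ is \emph{normalized} if moreover
\begin{equation}\label{norm}
\frac{\p}{\p s_k}\log\frac{\sigma_{n+1}}{\sigma_n}
=\sum_{\substack{j\le n\le i\\ i\equiv n}}L_{ij}(L^{mk-1})_{ji},\qquad
\frac{\p}{\p\bar s_k}\log\frac{\sigma_{n+1}}{\sigma_n}
=\sum_{\substack{j\le n\le i\\ i\equiv n}}(\bar L^{mk-1})_{ij}\bar L_{ji}.
\end{equation}
\end{defi}

Condition~\eqref{norm} serves only to remove an $m$-periodic ambiguity, as the next lemma shows.

\begin{lemma}\label{exist}
Every split solution has a reduced tau-function, and $\sigma_{m\nu+r}$ is unique up to a factor
$b_rc^{\,\nu}e^{\ell_r}$ with $b_r,c\in R^\times$ and linear forms $\ell_r(\bs,\bbs)$.
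Every graded solution has a normalized one, unique up to such a factor with $\ell_0=\dots=\ell_{m-1}$.
\end{lemma}

For the fractional Volterra hierarchy, the relations by which the tau-function is defined
in~\cite{LZZ} are those of a reduced tau-function.
The definitions in~\cite{DY17,DY} use matrix resolvents, and they also agree with the above.

\begin{lemma}\label{compare}
Let $L=\bar L$ and $\bbt=0$. Then $\tau_n$ is the Toda tau-function of~\cite{DY17}, whose time
$t_{k-1}$ is our $t_k$. If in addition $m=2$ and $L(0)=\Lambda+w_n\Lambda^{-1}$, then $\sigma_n$
satisfies the relations defining $\tau_n^{\rm dKdV}$ in~\cite{DY}.
\end{lemma}

Both lemmas are proved in Section~\ref{sec3}.

\subsection{The factorization formulae}
Our first result contains~\eqref{DYformula} as a special case.

\begin{theorem}\label{thm1}
Let $\tau_n$ and $\sigma_n$ be a tau-function and a reduced tau-function of a split solution.
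There are $c_0,c_1\in R^\times$ and a linear form $\ell(\bs,\bbs)$ such that, on the slice,
\begin{equation}\label{factor}
\tau_n=c_0\,c_1^n\,e^{\ell}\,\sigma_n\,\sigma_{n+1}\cdots\sigma_{n+m-1}.
\end{equation}
\end{theorem}

Formula~\eqref{factor}, like~\eqref{DYformula}, gives no information on the derivatives of $\tau_n$
transverse to the slice. To recover them we use Schur expansions.
Let $\chi_\lambda(\bt)=\det(p_{\lambda_i-i+j}(\bt))$ be the Schur polynomials, where
\[
\sum_k p_k(\bt)z^k=e^{\xi(\bt,z)},\qquad \xi(\bt,z)=\sum_{k\ge1}t_kz^k.
\]
A \emph{Maya diagram of charge $n$} is a set $S=\{n+\lambda_i-i\mid i\ge1\}\subset\ZZ$ with
$\lambda$ a partition; we put $\chi_S=\chi_\lambda$. Define the \emph{Schur coefficients} $\pi$ and $\pi_r$ by
\[
\tau_n=\sum_{S,S'}\pi(S,S')\,\chi_S(\bt)\chi_{S'}(\bbt),\qquad
\sigma_{m\nu+r}=\sum_{Q,Q'}\pi_r(Q,Q')\,\chi_Q(\bs)\chi_{Q'}(\bbs),
\]
where $S,S'$ have charge $n$ and $Q,Q'$ have charge~$\nu$.
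The sets $S^{(r)}=\{i\mid mi+r\in S\}$ are Maya diagrams whose charges add up to the charge of~$S$.
Call $S$ and $S'$ \emph{compatible} if $S^{(r)}$ and $S'^{(r)}$ have the same charge for every~$r$.
In this case the bijection $S\to S'$ that preserves each residue class and is increasing on it
has finitely many inversions. Denote its sign by $\sgn(S,S')$.

\begin{theorem}\label{thm2}
Let $\sigma_n$ be a normalized reduced tau-function of a graded solution.
Then the solution has a tau-function $\tau_n(\bt,\bbt)$, in all the times, whose Schur coefficients are
\begin{equation}\label{schur}
\pi(S,S')=
\begin{cases}
\sgn(S,S')\displaystyle\prod_{r=0}^{m-1}\pi_r\bigl(S^{(r)},S'^{(r)}\bigr),& S,S'\text{ compatible},\\[2mm]
0,&\text{otherwise}.
\end{cases}
\end{equation}
On the slice, $\tau_n=\sigma_n\cdots\sigma_{n+m-1}$. Formula~\eqref{schur} also holds for the expansions of
$\tau_n$ and $\sigma_n$ about an arbitrary point $(\bs,\bbs)$ of the slice.
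\end{theorem}

With $[z^{-1}]=(z^{-1},z^{-2}/2,z^{-3}/3,\dots)$, introduce the kernels
\[
K_n(z,y)=\frac{\tau_n(\bt+[z^{-1}]-[y^{-1}],\bbt)}{(y-z)\,\tau_n(\bt,\bbt)},\qquad
K^\sigma_n(z,y)=\frac{\sigma_n(\bs+[z^{-1}]-[y^{-1}],\bbs)}{(y-z)\,\sigma_n(\bs,\bbs)}.
\]

\begin{cor}\label{kernel}
In the setting of Theorem~\ref{thm2}, the following identity holds on the slice:
\begin{equation}\label{kerneleq}
K_n(z,y)=\sum_{j=0}^{m-1}z^{m-1-j}\,y^j\,K^\sigma_{n+j}(z^m,y^m).
\end{equation}
\end{cor}

Since $\tau_n$ is a KP tau-function in $\bt$ \cite{UT}, Zhou's formula
(\cite{Z}, see also~\cite[Section~2]{YZ}) gives, for $k\ge2$ and with $\rho_{k+1}=\rho_1$,
\[
\sum_{i_1,\dots,i_k\ge1}\frac{\p_{t_{i_1}}\cdots\p_{t_{i_k}}\log\tau_n}{z_1^{i_1+1}\cdots z_k^{i_k+1}}
=\frac{(-1)^{k-1}}{k}\sum_{\rho\in S_k}\prod_{i=1}^kK_n(z_{\rho_i},z_{\rho_{i+1}})-\frac{\delta_{k,2}}{(z_1-z_2)^2}.
\]
Hence~\eqref{kerneleq} expresses all these derivatives through~$\sigma$.
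For $m=2$ this includes the odd flows, which are absent from~\cite[Corollary~1]{DY}.

We turn to the converse. Let $R=\CC$. Say that $\tau_n$ \emph{factorizes} if~\eqref{factor} holds with
some sequence $\sigma_n$ such that each $(\sigma_{m\nu+r})_{\nu\in\ZZ}$ is a tau-function of
\emph{some} solution to the 2D Toda hierarchy in the times $\bs,\bbs$.
Call a solution \emph{Hermitian} if $\bar L(0)=H_0L(0)^\dagger H_0^{-1}$ for a positive diagonal
matrix~$H_0$. An example is the Toda lattice with real $v_n(0)$ and positive $w_n(0)$.

\begin{theorem}\label{thm3}
Suppose that
\begin{itemize}
\item[(i)] the solution is Hermitian, or
\item[(ii)] $m=2$ and $L=\bar L=\Lambda+v_n+w_n\Lambda^{-1}$ is any complex solution.
\end{itemize}
Then $\tau_n$ factorizes if and only if the solution is split.
In case {\rm(ii)} this means that $v_n(0)=(-1)^nv_0(0)$ for all~$n$.
\end{theorem}

One may ask whether this criterion is valid for all complex solutions, or becomes valid
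if block diagonal operators are replaced by block triangular ones. Both answers are negative.

\begin{prop}\label{counter}
For every $m\ge2$ there is a solution that is not split and whose tau-function factorizes.
For $m\ge4$ it can be chosen so that no ordering of the residue classes makes
$X$ and $Y$ simultaneously block upper triangular.
\end{prop}

We do not obtain a classification of the factorizing solutions outside the cases (i) and~(ii).
Theorems~\ref{thm1}--\ref{thm3}, Corollary~\ref{kernel} and Proposition~\ref{counter} are proved in Section~\ref{sec4}.

\begin{remark}
The proof of~\eqref{DYformula} in~\cite{DY} is a computation with $2\times2$ matrix resolvents.
The link with Hankel determinants is pointed out there, and the Gaussian case is related to
Laguerre ensembles in~\cite{GGR}. The resolvent method was later developed further for the Volterra
hierarchy~\cite{FLY} and for the bigraded Toda hierarchy of type $(M,1)$~\cite{FYZ}.
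Our argument uses instead the two-point functions in the form~\eqref{tau1}, as in~\cite{LZZ};
with this form, Theorem~\ref{thm1} is elementary.
Products over residue classes go back to Littlewood's factorization of characters~\cite{Li}.
For particular solutions they appear in the work of Jackson--Visentin~\cite{JV} and Fang~\cite{F}
on maps and hypermaps, and in the monomial matrix models of~\cite{CHPS}.
Theorem~\ref{thm2} holds for arbitrary graded initial data. Its proof uses the standard methods
of Gauss decomposition and expansion in minors~\cite{AvM,T84}.
\end{remark}

\subsection{Application}
\mbox{}\smallskip

\noindent\emph{I. Cubic Hodge integrals.}
Let $\mathcal C_g(z)=\sum_j\lambda_jz^j$ be the Chern polynomial of the Hodge bundle over the moduli space
$\overline{\mathcal M}_{g,l}$ of stable curves, and let $\psi_1,\dots,\psi_l$ be the cotangent classes.
A triple of nonzero numbers is \emph{Calabi--Yau} if the sum of their reciprocals vanishes.
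Every such triple is proportional to $(1,q,-q/\kappa)$, where
\[
q\in\CC\setminus\{0,-1\},\qquad \kappa=1+q.
\]
The corresponding Hodge free energy is
\[
\cH(\bT;\hbar)=\sum_{g,l}\frac{\hbar^{2g-2}}{l!}\sum_{i_1,\dots,i_l\ge0}T_{i_1}\cdots T_{i_l}
\int_{\overline{\mathcal M}_{g,l}}\mathcal C_g(-1)\,\mathcal C_g(-q)\,\mathcal C_g\Bigl(\frac q\kappa\Bigr)\,
\psi_1^{i_1}\cdots\psi_l^{i_l}.
\]
Put $\hat s_k=\binom{\kappa k}{k}s_k$ and
$T_i(x,\bs)=\sum_{k\ge1}(qk)^{i+1}\hat s_k-1+\delta_{i,1}+x\,\delta_{i,0}$, and define
\begin{align*}
F(x,\bs;\e)={}&\cH\bigl(\bT(x,\bs);\sqrt\kappa\,\e\bigr)-\cH\bigl(\bT(x,0);\sqrt\kappa\,\e\bigr)\\
&+\frac1{\kappa\e^2}\biggl(\frac q2\sum_{k,l\ge1}\frac{kl}{k+l}\,\hat s_k\hat s_l
+\sum_{k\ge1}\Bigl(x-\frac{qk}{qk+1}\Bigr)\hat s_k\biggr).
\end{align*}
The quotient $\binom{\kappa k}{k}/(qk+1)$ is read as a polynomial in~$q$.
For dimension reasons, each coefficient of $F$ as a series in $\bs$, $x-1$ and $\e$ is a finite sum.
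Finally, let $G$ be the Stirling series
\[
G(x)=\e^\kappa\,\frac{\Gamma\bigl(\frac x\e+\frac{1+\kappa}2\bigr)}{\Gamma\bigl(\frac x\e+\frac{1-\kappa}2\bigr)}
:=x^\kappa\exp\biggl(-\sum_{j\ge1}\frac{B_{2j+1}\bigl(\frac{1+\kappa}2\bigr)}{j(2j+1)}\,\frac{\e^{2j}}{x^{2j}}\biggr),
\]
where $B_j(\cdot)$ are the Bernoulli polynomials. For $\kappa=m$ it is the polynomial
$\prod_{j=0}^{m-1}\bigl(x+(j-\frac{m-1}2)\e\bigr)$.

\begin{theorem}\label{thm4}
For every $q\in\CC\setminus\{0,-1\}$,
\begin{equation}\label{hodge}
e^{F(x,\bs;\e)}=\sum_\lambda\frac{\dim\lambda}{|\lambda|!}\;\chi_\lambda\Bigl(\frac{\bs}{\e}\Bigr)
\prod_{(i,j)\in\lambda}\frac{G\bigl(x+(j-i)\kappa\e\bigr)}{\kappa\e}.
\end{equation}
Here $\lambda$ runs over all partitions, and $\dim\lambda$ is the number of standard tableaux of shape~$\lambda$.
\end{theorem}

The explicit formulae of~\cite{DY} concern the single value $q=1$.
The Mari\~no--Vafa formula~\cite{LLZ} is another Schur expansion for the same Hodge classes,
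taken about a different point of the space of times~$\bT$.
The right side of~\eqref{hodge} is a hypergeometric tau-function in the sense of~\cite{OS}.
Series of this type have also been studied by topological recursion~\cite{ABDKS}, which we do not use.

\smallskip
\noindent\emph{II. Enumeration of hypermaps.}
An $m$-hypermap on $d$ darts, not necessarily connected, is a pair $\alpha,\phi\in S_d$ in which all
cycles of $\alpha$ have length~$m$. Its faces are the cycles of $\phi$, and its vertices are the cycles of $\alpha\phi$.
Consider the generating series
\[
\cZ_N(\bt)=\sum_{d\ge0}\frac1{d!}\sum_{(\alpha,\phi)}N^{\#\text{vertices}}\prod_{\text{faces }C}|C|\,t_{|C|}.
\]
For $m=2$ this is the GUE partition function, normalized to be $1$ at $\bt=0$.
For $q=m-1$, Theorem~\ref{thm4} shows that the coefficients of $F$ in $\bs$ are polynomials in
$x$ and $\e^{\pm1}$, so that we may set $\e=1$.

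\begin{cor}\label{hyper}
Let $q=m-1$. On the slice,
\begin{equation}\label{hypereq}
\log\cZ_N=\sum_{j=0}^{m-1}F\Bigl(N+j-\frac{m-1}2,\,\bs;\,1\Bigr).
\end{equation}
Moreover, \eqref{kerneleq} holds for the kernels of $\tau_n=\cZ_{N+n}(\bt)$ and
$\sigma_n=\exp F\bigl(N+n-\frac{m-1}2,\bs;1\bigr)$.
\end{cor}

For $m=2$, formula~\eqref{hypereq} is the Hodge--GUE correspondence of~\cite{DLYZ}, apart from the terms
independent of~$\bs$. The second assertion expresses the numbers of $m$-hypermaps with \emph{arbitrary}
face degrees through the integrals of $\mathcal C_g(-1)\,\mathcal C_g(1-m)\,\mathcal C_g(1-\frac1m)$.
Theorem~\ref{thm4} and Corollary~\ref{hyper} are proved in Section~\ref{sec5}, using the
Hodge--FVH correspondence of~\cite{LYZZ}.

\medskip
\noindent{\bf Organization of the paper.}
Section~\ref{sec2} constructs tau-functions as limits of finite determinants.
Section~\ref{sec3} treats the reduced tau-functions.
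The factorization formulae and their converse are established in Section~\ref{sec4},
and the applications in Section~\ref{sec5}.

\section{Basic formulation}\label{sec2}

\subsection{Dressing pairs}
A \emph{dressing pair} of a solution consists of a lower unitriangular matrix $W$ and an upper
triangular matrix $\bar W$ with invertible diagonal, both with entries in $R$, such that
\[
L(0)=W\Lambda W^{-1},\qquad \bar L(0)=\bar W\Lambda^{-1}\bar W^{-1}.
\]
Any two matrices of this shape are a dressing pair of some solution.
Conversely, every solution has one. Indeed, for $W=\sum_{k\ge0}W_k(n)\Lambda^{-k}$ with $W_0=1$,
the first equation is the recursion
\[
W_k(n+1)-W_k(n)=-\sum_{j=0}^{k-1}u_{-j}(n)\,W_{k-1-j}(n-j),
\]
which can be solved on~$\ZZ$. The second equation reduces to the first after conjugating $\bar L(0)$
by a diagonal matrix, so that its subdiagonal becomes~$1$, and transposing.
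If the solution is graded, the recursion allows $W_k=0$ for all $k\not\equiv0$, and likewise for~$\bar W$.
We call a pair containing only powers of $\Lambda^m$ \emph{graded}.

\subsection{Finite determinants}
For a finite interval $I\subset\ZZ$, let $A_I$ denote the principal submatrix of $A$ on~$I$. Put
\begin{equation}\label{Phi}
\Phi(\bt,\bbt)=e^{\xi(\bt,\Lambda_I)}\,W_I^{-1}\bar W_I\,e^{\xi(\bbt,\Lambda_I^{T})},\qquad
D_n=\det\bigl(\Phi_{ij}\bigr)_{i,j\in I,\ i,j<n}.
\end{equation}

\begin{lemma}\label{finite}
\begin{itemize}
\item[(a)] As $I$ exhausts $\ZZ$, each Taylor coefficient of $D_n/D_0(0)$ is eventually constant.
The limit $\tau_n$ is a tau-function of the solution.
\item[(b)] For all large $I$, $\pi(S,S')$ is equal to the minor of $\Phi(0)$ with rows $S\cap I$ and
columns $S'\cap I$, divided by $D_0(0)$.
\item[(c)] By multiplying $W$ and $\bar W$ on the right by series with constant coefficients in
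$\Lambda^{-1}$ and $\Lambda$ respectively, one can give arbitrary values to the first derivatives of
$\log\tau_0$ at the origin.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Write $\Phi=U^{-1}\bar U$ with $U$ lower unitriangular and $\bar U$ upper triangular.
This is possible over $R[[\bt,\bbt]]$ because it is possible at the origin. Put
\[
L^I=U\Lambda_IU^{-1},\qquad \bar L^I=\bar U\Lambda_I^T\bar U^{-1}.
\]
Let $(\p,A)$ be either $(\p_{t_k},(L^I)^k)$ or $(\p_{\bar t_k},(\bar L^I)^k)$.
Differentiating~\eqref{Phi} gives $\p U=-A_-U$ and $\p\bar U=A_+\bar U$.
Hence $L^I,\bar L^I$ satisfy~\eqref{toda}. Since $D_n=\prod_{i<n}\bar U_{ii}$, we also have
\begin{equation}\label{trace}
\p\log D_n=\sum_{i<n}A_{ii}.
\end{equation}
The identity $\sum_{i<n}[A,B]_{ii}=\omega_n(A,B)-\omega_n(B,A)$ now shows that $D_n$
satisfies~\eqref{tau1} with $L^I,\bar L^I$ in place of $L,\bar L$.
Relations~\eqref{tau2} and~\eqref{tau3} follow from~\eqref{trace} and $\bar L^I_{n,n-1}=\bar U_{nn}/\bar U_{n-1,n-1}$.

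At the origin, $L^I$ and $\bar L^I$ agree with $L$ and $\bar L$ outside the first and last rows and columns.
By~\eqref{toda}, a given Taylor coefficient of a given entry is a polynomial in finitely many initial entries,
and this polynomial is the same for the finite and the infinite system once $I$ is large.
Thus $L^I\to L$ and $\bar L^I\to\bar L$ coefficientwise.
By~\eqref{tau1}, the derivatives of $\log D_n$ of order at least two stabilize at the origin.
The values $D_n(0)/D_0(0)$ do not depend on~$I$. Finally, \eqref{trace} gives, for large~$I$,
\begin{equation}\label{first}
\begin{split}
\p_{t_k}\log D_n(0)&=\sum_{n-k\le a\le i<n}W_{ia}\,(W^{-1})_{a+k,i},\\
\p_{\bar t_k}\log D_n(0)&=\sum_{n-k\le a\le i<n}\bar W_{i,a+k}\,(\bar W^{-1})_{ai}.
\end{split}
\end{equation}
Indeed, for $a<n-k$ the sums over $i$ are the entries $(W^{-1}W)_{a+k,a}$ and $(\bar W^{-1}\bar W)_{a,a+k}$,
which vanish. This proves~(a).

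(b) The entries of $e^{\xi(\bt,\Lambda_I)}$ are $p_{j-i}(\bt)$. Its minor with rows $\{i\in I\mid i<n\}$ and
columns $S\cap I$ is therefore $\chi_S(\bt)$. Apply the Cauchy--Binet formula to~\eqref{Phi}, and use~(a).

(c) By~\eqref{first}, replacing $W$ by $W(1+c\Lambda^{-k})$ adds $-kc$ to $\p_{t_k}\log\tau_0(0)$ and does not
change the derivatives in $t_l$ for $l<k$. Replacing $\bar W$ by $\bar W(1+c\Lambda^k)$ similarly adds $kc$ to
$\p_{\bar t_k}\log\tau_0(0)$. Perform these replacements for $k=1,2,\dots$ in turn.
\end{proof}

\subsection{Diagonal solutions}\label{diagonal}
Let $H=\diag(h_n)$ be invertible, and let $\ba=(a_1,a_2,\dots)$ with $a_k\in R$. Put
\[
\Theta_n(\bt,\bbt)=\sum_\lambda\chi_\lambda(\bt)\chi_\lambda(\bbt)
\prod_{(i,j)\in\lambda}\frac{h_{n+j-i}}{h_{n+j-i-1}}.
\]
Only the principal minors of $H$ are nonzero. Hence the Cauchy--Binet formula gives, for the
tau-functions of Lemma~\ref{finite} (cf.~\cite{OS}),
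\begin{align}
\tau_n/\tau_n(0)&=\Theta_n(\bt+\ba,\bbt)&&\text{if }\ W=1,\ \ \bar W=e^{\xi(\ba,\Lambda)}H,\label{diag1}\\
\tau_n/\tau_n(0)&=\Theta_n(\bt,\bbt+\ba)&&\text{if }\ W=He^{-\xi(\ba,\Lambda^{-1})}H^{-1},\ \ \bar W=H.\label{diag2}
\end{align}

\section{Tau-structure for the reductions}\label{sec3}

\subsection{Existence and normalization}\label{construction}

\begin{proof}[Proof of Lemma~\ref{exist}]
Take arbitrary tau-functions $(\sigma_{m\nu+r})_\nu$ of the pairs $(X^{(r)},Y^{(r)})$, and consider on the slice
\[
f_n=\frac{\sigma_{n+m}}{\sigma_n}\cdot\frac{\tau_n}{\tau_{n+1}}.
\]
By~\eqref{tau2}, $f_n$ does not depend on the times.
By~\eqref{tau3} and $Y_{n,n-m}=\prod_{j=0}^{m-1}\bar L_{n-j,n-j-1}$, it is $m$-periodic.
After multiplying $\sigma_{m\nu+r}$ by $f_r^{-\nu}$ we obtain~\eqref{link}.
The tau-function of the $r$th pair is unique up to a factor $b_rc_r^{\,\nu}e^{\ell_r}$.
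Relation~\eqref{link} forces the $c_r$ to be equal, and~\eqref{norm} forces the $\ell_r$ to be equal.

It remains to construct a normalized $\sigma_n$ for a graded solution.
Choose a graded dressing pair, and let $I=\{-mM,\dots,mM-1\}$.
On the slice we have $\Phi_{ij}=0$ unless $i\equiv j$.
The block $\Phi^{(r)}$ is the matrix~\eqref{Phi} attached to the interval $\{-M,\dots,M-1\}$ and to the
dressing pair $(W^{(r)},\bar W^{(r)})$ of $(X^{(r)},Y^{(r)})$.
Let $\tau_n$ and $(\sigma_{m\nu+r})_\nu$ be the tau-functions that Lemma~\ref{finite} attaches to $\Phi$ and $\Phi^{(r)}$.
For $0\le j<m$ and $i\equiv n+j$, the conditions $i<n$ and $i<n+j$ are equivalent. Therefore
\begin{equation}\label{exact}
\tau_n=\sigma_n\cdots\sigma_{n+m-1}
\end{equation}
on the slice, and~\eqref{link} follows from~\eqref{tau3}.

To check~\eqref{norm}, we work with the finite matrices and omit the superscript~$I$.
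By~\eqref{trace}, $\p_{s_k}\log\sigma_n$ is the limit of $\sum_{i<n,\,i\equiv n}(L^{mk})_{ii}$.
Put $B=L^{mk-1}$. Since $L_{ij}=0$ unless $j\equiv i+1$ and $j\le i+1$,
\[
\sum_{\substack{j\le n\\ j\equiv n+1}}(BL)_{jj}-\sum_{\substack{i<n\\ i\equiv n}}(LB)_{ii}
=\sum_{i\equiv n}\sum_jL_{ij}B_{ji}\,\bigl(\mathbf 1_{j\le n}-\mathbf 1_{i<n}\bigr)
=\sum_{\substack{j\le n\le i\\ i\equiv n}}L_{ij}B_{ji}.
\]
The last sum only involves $i-j<mk$, so we may pass to the limit.
The second formula of~\eqref{norm} is obtained in the same way from $B=\bar L^{mk-1}$, because
$\bar L_{ji}=0$ unless $j\equiv i+1$ and $j\le i+1$.
\end{proof}

\subsection{Comparison with the matrix-resolvent definitions}

\begin{proof}[Proof of Lemma~\ref{compare}]
The relations in~\cite{DY17,DY} that involve shifts of $n$ are~\eqref{tau2} and~\eqref{tau3} in the Toda case.
In the discrete KdV case they are $\p_{s_k}\log(\sigma_{n+2}/\sigma_n)=(L^{2k})_{nn}$ and~\eqref{link}.
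So only the second derivatives have to be compared.
In both definitions these are polynomials in the shifts of $v$ and $w$, and they vanish at $v=w=0$.
By the relations just listed, the two polynomials have the same image under $\Lambda-1$ in the Toda case,
and under $\Lambda^2-1$ in the discrete KdV case.
The kernels of these operators on the polynomial ring consist of the constants, so the polynomials coincide.
\end{proof}

\section{Proofs of Theorems~\ref{thm1}, \ref{thm2} and~\ref{thm3}}\label{sec4}

\subsection{Proof of Theorem~\ref{thm1}}
Let $A$ and $B$ be operators in $\Lambda^m$, and write $n+j=m\nu_j+r_j$ with $0\le r_j<m$.
Sorting the terms of $\omega_n(A,B)$ by residue class gives
\begin{equation}\label{additive}
\omega_n(A,B)=\sum_{j=0}^{m-1}\omega_{\nu_j}\bigl(A^{(r_j)},B^{(r_j)}\bigr).
\end{equation}
Put $\Pi_n=\sigma_n\cdots\sigma_{n+m-1}$.
By~\eqref{additive}, applied to powers of $X$ and $Y$, the series $\Pi_n$ satisfies those relations~\eqref{tau1}
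that involve only the times $\bs,\bbs$.
Since $\Pi_{n+1}/\Pi_n=\sigma_{n+m}/\sigma_n$, it also satisfies~\eqref{tau2} for these times,
and it satisfies~\eqref{tau3} by~\eqref{link}.
These relations determine a sequence of series on the slice up to a factor $c_0c_1^ne^\ell$. \qed

\subsection{Proofs of Theorem~\ref{thm2} and Corollary~\ref{kernel}}

\begin{proof}[Proof of Theorem~\ref{thm2}]
Suppose first that $\sigma_n$ comes from a graded dressing pair as in Section~\ref{construction}.
Then~\eqref{exact} holds, and $\Phi(0)$ is block diagonal with respect to the residue classes.
Take $I$ large, and consider the minor of $\Phi(0)$ with rows $S\cap I$ and columns $S'\cap I$.
It vanishes unless each class contains as many rows as columns, that is, unless $S$ and $S'$ are compatible.
If they are, sorting the rows and the columns by class shows that the minor equals $\sgn(S,S')$ times the product
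of the corresponding minors of the blocks $\Phi^{(r)}(0)$.
The normalizing constant $D_0(0)$ is the product of those of the blocks.
Hence~\eqref{schur} follows from Lemma~\ref{finite}(b).
The same argument applies about any point of the slice, since $\Phi$ is block diagonal there as well.

Now let $\sigma_n$ be any normalized reduced tau-function.
Multiplying $W$ and $\bar W$ by series with constant coefficients in $\Lambda^{-m}$ and $\Lambda^m$
keeps the pair graded. By Lemma~\ref{finite}(c), applied to the block $r=0$, we can thereby match the first
derivatives of $\log\sigma_0$ at the origin.
By Lemma~\ref{exist}, the given $\sigma_{m\nu+r}$ then differs from the constructed one by a factor $b_rc^{\,\nu}$.
This multiplies the right sides of~\eqref{schur} and~\eqref{exact} by $b_0\cdots b_{m-1}c^n$,
and $\tau_n$ may be rescaled by the same factor.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{kernel}]
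For $\lambda\ne\emptyset$, the value $\chi_\lambda([z^{-1}]-[y^{-1}])$ is zero unless $\lambda$ is a hook $(a+1,1^b)$,
and then it is $(-1)^b(y-z)z^{-a-1}y^{-b-1}$.
Let $S_0=\{i\in\ZZ\mid i<n\}$. The Maya diagram $S_{a,b}$ of the hook is obtained from $S_0$ by replacing
$n-1-b$ with $n+a$. Expanding about the given point of the slice, we get
\[
K_n(z,y)=\frac1{y-z}+\sum_{a,b\ge0}A_{a,b}(n)\,z^{-a-1}y^{-b-1},\qquad
A_{a,b}(n)=(-1)^b\,\frac{\pi(S_{a,b},S_0)}{\pi(S_0,S_0)}.
\]
There is an analogous expansion of $K^\sigma_n$, with coefficients $A^\sigma_{a,b}(n)$.

The diagrams $S_{a,b}$ and $S_0$ are compatible exactly when
\[
a=ma'+j,\qquad b=mb'+m-1-j\qquad(0\le j<m,\ \ a',b'\ge0).
\]
In that case they differ only in the class of $n+j$, where the partition is the hook $(a'+1,1^{b'})$.
The bijection that sends $n+a$ to $n-1-b$ and fixes all other elements has $b$ inversions.
It differs from the bijection defining the sign by a cycle of length $b'+1$, so $\sgn(S_{a,b},S_0)=(-1)^{b+b'}$.
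Thus~\eqref{schur} gives $A_{a,b}(n)=A^\sigma_{a',b'}(n+j)$, and all other $A_{a,b}(n)$ vanish.
Together with $\sum_{j=0}^{m-1}z^{m-1-j}y^j=(y^m-z^m)/(y-z)$, this is~\eqref{kerneleq}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm3}}
The following lemma shows that the flows carry any difference between two Lax operators
into the first $m$ diagonals of one of their powers.

\begin{lemma}\label{rigid}
Let $X_1\ne X_2$ be operators of the form $\Lambda^m+(\text{lower order terms})$, with entries in $\CC[[\bs,\bbs]]$.
Assume that $\p_{s_k}X_i=[(X_i^k)_+,X_i]$ for $i=1,2$ and all $k\ge1$.
Then, for some $k\ge1$, the operator $(X_1^k-X_2^k)_+$ is nonzero and has order less than~$m$.
\end{lemma}

\begin{proof}
If $(X_1-X_2)_+\ne0$, take $k=1$. Otherwise $X_1-X_2=f_n\Lambda^{-e}+\cdots$ with $e\ge1$ and $f\ne0$,
where the dots stand for terms of lower order. Then
\[
X_1^k-X_2^k=f_n^{[k]}\Lambda^{(k-1)m-e}+\cdots,\qquad f^{[k]}_n=\sum_{j=0}^{k-1}f_{n+jm}.
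\]
Let $l=\lceil e/m\rceil$ and $d=lm-e$, so that $0\le d<m$. We have $(X_1^l)_+=(X_2^l)_+$, and therefore
\[
\p_{s_l}(X_1-X_2)=\bigl[(X_1^l)_+,X_1-X_2\bigr]=(f_{n+lm}-f_n)\Lambda^d+\cdots.
\]
The left side has negative order, so $f$ has period $lm$.
If $f^{[l+1]}$ were zero, then $f$ would also have period $(l+1)m$, and hence period~$m$.
This would give $f^{[l+1]}=(l+1)f\ne0$, a contradiction. So $k=l+1$ has the required property.
\end{proof}

A split solution factorizes by Theorem~\ref{thm1}. Conversely, assume that $\tau_n$ factorizes.
From now on we work on the slice.
Assemble the Lax operators of the $m$ factors into operators $\tX,\tY$ in $\Lambda^m$, so that
$(\sigma_{m\nu+r})_\nu$ is a tau-function of $(\tX^{(r)},\tY^{(r)})$.
Put $h_n=\tau_{n+1}/\tau_n$; this is a constant multiple of $\sigma_{n+m}/\sigma_n$.
Relations \eqref{tau1}--\eqref{tau3} and~\eqref{additive} give
\begin{gather}
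(X^k)_{nn}=(\tX^k)_{nn},\qquad (Y^k)_{nn}=(\tY^k)_{nn},\qquad
Y_{n,n-m}=\frac{h_n}{h_{n-m}}=\tY_{n,n-m},\label{F1}\\
\omega_n(X^k,Y^k)=\omega_n(\tX^k,\tY^k).\label{F2}
\end{gather}

In case (ii), take $k=1$ in~\eqref{F2}. By~\eqref{F1}, the terms with $j-i=2$ on the two sides cancel. What remains is
\[
0=X_{n-1,n}Y_{n,n-1}=w_n(v_{n-1}+v_n)^2.
\]
As $w_n$ is invertible, $v_{n-1}+v_n=0$, which says precisely that $L^2$ contains only even powers of~$\Lambda$.

Consider case (i). For a series $f$, let $f^*$ be obtained by conjugating its coefficients and exchanging
$t_k$ with $\bar t_k$. Let $\dagger$ denote transposition combined with~$*$.
We may choose the dressing pair with $\bar W=H_0(W^\dagger)^{-1}$, and take for $\tau_n$ the tau-function of Lemma~\ref{finite}.
Then $\Phi^\dagger=\Phi$. Uniqueness of the Gauss decomposition gives $\bar U=H_I(U^\dagger)^{-1}$,
where the diagonal matrix $H_I$ is fixed by~$*$. In the limit we obtain
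\begin{equation}\label{herm}
Y=HX^\dagger H^{-1},\qquad H=\diag(h_n),\qquad h_n^*=h_n,\qquad h_n(0)>0.
\end{equation}

We claim that $\tY=H\tX^\dagger H^{-1}$ as well. Put $X'=H\tY^\dagger H^{-1}$.
By~\eqref{F1} and~\eqref{herm}, $X'=\Lambda^m+\cdots$, and
\[
(X'^k)_{nn}=(X^k)_{nn}=(\tX^k)_{nn}.
\]
In particular, $\p_{s_k}H\cdot H^{-1}$ is the diagonal part of $X'^k$.
Applying $\dagger$ to $\p_{\bar s_k}\tY=-[(\tY^k)_-,\tY]$ therefore gives $\p_{s_k}X'=[(X'^k)_+,X']$.
Both $X'$ and $\tX$ are operators in~$\Lambda^m$.
So if $(X'^k-\tX^k)_+$ has order less than $m$, it is diagonal, and hence zero.
Lemma~\ref{rigid} yields $X'=\tX$, which is the claim.

Suppose now that $X\ne\tX$. By Lemma~\ref{rigid} and~\eqref{F1}, there is a $k$ for which $J=(X^k-\tX^k)_+$ is
nonzero and supported on $0<j-i<m$. Thus $J$ and $\tX^k$ have disjoint supports.
By~\eqref{herm} and the claim, equation~\eqref{F2} becomes
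\[
\sum_{i<n\le j}\frac{h_j}{h_i}\,J_{ij}J_{ij}^*=0\qquad\text{for all }n.
\]
Give $s_l$ and $\bar s_l$ the degree $l$. Choose $n$ so that some $J_{ij}$ in this finite sum is nonzero,
and let $\gamma$ be the least degree occurring in these entries.
Evaluate the part of degree $2\gamma$ at points where $\bar s_l$ is the complex conjugate of~$s_l$.
The result is a sum of squared absolute values with positive coefficients.
Hence the parts of degree $\gamma$ of all these $J_{ij}$ vanish at all such points, and so vanish identically.
This contradiction shows that $X=\tX$. By~\eqref{herm}, the solution is split. \qed

\subsection{Proof of Proposition~\ref{counter}}
Consider a dressing pair with $W^{-1}\bar W=1+Z$, where $Z$ is supported on $\{0,\dots,m-1\}^2$.
Let $I=\{-mM,\dots,mM-1\}$, and let $D_n^0$ be the determinant~\eqref{Phi} of the trivial pair $W=\bar W=1$.
On the slice, $D_n=\det(A+BZC)$. Here $\det A=D^0_n$, while $B$ and $C$ are submatrices of the two exponentials
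in~\eqref{Phi}. All of $A,B,C$ preserve the residue classes. Hence
\[
D_n=D_n^0\,\det\bigl(1+ZCA^{-1}B\bigr)=D_n^0\,\det\bigl(1+Z\diag(d_0,\dots,d_{m-1})\bigr),
\]
where $d_r$ depends only on the number of $i\in I$ with $i<n$ and $i\equiv r$.
As $r$ goes from $0$ to $m-1$, this number changes at most once.
If the last determinant is $1$ for all $n$, then $\tau_n$ agrees on the slice with the tau-function of the
trivial solution, which factorizes by Theorem~\ref{thm1}.

Let $e_i$ be the standard basis vectors. First take $Z=e_1e_0^T$, $W=1-Z$ and $\bar W=1$.
The determinant is $1$, and $X_{1,m}(0)=-1$, so the solution is not split.

For $m\ge4$ take
\[
Z_+=(e_0+e_1)(e_2+e_3)^T,\qquad Z_-=(e_2-e_3)(e_0-e_1)^T,\qquad W=1-Z_-,\qquad \bar W=1+Z_+.
\]
All products of two of the matrices $Z_\pm$ vanish, so $Z=Z_++Z_-$.
The determinant equals $1-(d_0-d_1)(d_2-d_3)$, and at least one of the two differences is zero.
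On the other hand, $X_{2,m}(0)=-1$ and $Y_{0,2-m}(0)=1$.
Thus the block $(2,0)$ of $X$ and the block $(0,2)$ of $Y$ are both nonzero. \qed

\section{Proofs of Theorem~\ref{thm4} and Corollary~\ref{hyper}}\label{sec5}

\subsection{Cubic Hodge integrals}
On both sides of~\eqref{hodge}, the coefficient of each monomial in $\bs$, $x-1$ and $\e$ lies in $\QQ[q,\kappa^{-1}]$.
It is therefore enough to prove Theorem~\ref{thm4} for integers $q\ge2$. We fix such a $q$ and put $m=\kappa=q+1$.

We first state the Hodge--FVH correspondence in the form that we need.
Introduce one more time $\theta$, let $\mu,\mu'$ run over $\{1\}\cup q\ZZ_{>0}$, and put
\begin{gather*}
\eta_1=\frac mq\,\theta,\qquad \eta_{qk}=\hat s_k,\qquad
T_i=\sum_\mu\mu^{i+1}\eta_\mu-1+\delta_{i,1}+x\,\delta_{i,0},\\
\mathcal A=\frac12\sum_{\mu,\mu'}\frac{\mu\mu'}{\mu+\mu'}\,\eta_\mu\eta_{\mu'}
+\sum_\mu\Bigl(x-\frac\mu{\mu+1}\Bigr)\eta_\mu+\frac14-x,\qquad
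\cF=\cH(\bT;\sqrt m\,\e)+\frac{\mathcal A}{m\e^2}.
\end{gather*}
Thus $F=\cF|_{\theta=0}-\cF|_{\theta=0,\,\bs=0}$. With $E=e^{\e\p_x}$, define
\[
f=E^{-q/2}\cF,\qquad w=\exp\bigl((E^m-1)(1-E^{-1})f\bigr),\qquad P=E^q+wE^{-1}.
\]
In this subsection, let $X=P^{m/q}=E^m+\cdots$ and $Y=P^m$. Both are series in $\Lambda=E^m$.
We regard them as matrices by reading a function of $x$ as the sequence of its values at $x+nm\e$.
By~\cite[Section~3]{LZZ},
\begin{equation}\label{resX}
X_{00}=\frac{E^m-1}{E^q-1}\,w,
\end{equation}
where the quotient is an invertible power series in $\e\p_x$.

\begin{thmA}[{\cite[Theorem~1.1 and Section~2.1]{LYZZ}}]
One has $\e\,\p_{s_k}P=-[(P^{mk})_-,P]$ and
\[
\e^2\p_{s_k}\p_{s_l}f=\omega_0(Y^k,Y^l),\qquad
\e^2\p_\theta\p_{s_k}f=(Y^k)_{0,-1},\qquad
\e\,(E^m-1)\,\p_\theta f=X_{00}.
\]
\end{thmA}

In the notation of~\cite{LYZZ}, the parameters are $(1,q,-q/m)$, the dispersion parameter is $q\e$,
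and the nonzero times are $T_1=q\theta$ and $T_{qk}=qs_k$.

\begin{proof}[Proof of Theorem~\ref{thm4}]
\emph{Step 1: the initial data.}
The Hodge classes are preserved by pull-back along the forgetful maps. Hence $\cH(\bT;\hbar)$ satisfies the string equation
\[
\sum_{i\ge0}(T_{i+1}-\delta_{i,0})\frac{\p\cH}{\p T_i}+\frac{T_0^2}{2\hbar^2}+C=0
\]
with a constant $C$. For the vector field $\mathcal E=\sum_\mu\mu\,\eta_\mu\p_{\eta_\mu}-\p_{\eta_1}$ one computes
\[
\mathcal ET_i=T_{i+1}-\delta_{i,0},\qquad \mathcal E\mathcal A=\tfrac12\,(T_0^2-x^2).
\]
So $\mathcal E\cF=-x^2/(2m\e^2)-C$. At $\theta=0$ this reads
\begin{equation}\label{string}
\p_\theta f=m\sum_{k\ge1}k\,s_k\,\p_{s_k}f+\frac{(x-q\e/2)^2}{2q\e^2}+\frac{mC}q.
\end{equation}
At the origin $\theta=0$, $\bs=0$, it follows that $\e(E^q-1)\p_\theta f=x$.
Comparing the last relation of Theorem~A with~\eqref{resX}, we find $w=x$ at the origin.
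Differentiating~\eqref{string} in $s_k$ and using Theorem~A, we also find
\begin{equation}\label{onepoint}
\p_{s_k}f=\frac{(Y^k)_{0,-1}}{mk\,\e^2}\qquad\text{at the origin}.
\end{equation}

\emph{Step 2: a diagonal solution with the same initial data.}
Put $\Delta=m\e$ and $G_0(x)=x(x-\e)\cdots(x-q\e)$.
Since $[E^m,x]=\Delta E^m$, we have $e^{E^m/\Delta}\,x\,e^{-E^m/\Delta}=x+E^m$. Hence, at the origin,
\[
P=e^{E^m/\Delta}\,xE^{-1}\,e^{-E^m/\Delta},\qquad
Y=e^{\Lambda/\Delta}\,G_0(x)\Lambda^{-1}\,e^{-\Lambda/\Delta}.
\]
Take $R=\CC[[x-1]]((\e))$, and consider the solution $(L,\bar L)$ of~\eqref{diag1} with
\[
\ba=(1/\Delta,0,0,\dots),\qquad h_n/h_{n-1}=G_0(x+n\Delta).
\]
Its initial value $\bar L(0)$ is the above operator $Y$.
The $\bbt$-flows of $\bar L$ form a closed system, and by Theorem~A the operator $Y$ solves this system with $\bbt=\bs/\e$.
Thus $\bar L(0,\bs/\e)=Y|_{\theta=0}$.
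By~\eqref{tau1} and Theorem~A, the series $\log\Theta_0(\ba,\bs/\e)$ and $f|_{\theta=0}$ have the same second derivatives in~$\bs$.

\emph{Step 3: the first derivatives.}
Each term of $\Theta_0$ has the same degree in $\bt$ as in $\bbt$. So, for $t_2=t_3=\dots=0$,
\[
\bigl(t_1+\Delta^{-1}\bigr)\,\p_{t_1}\log\tau_0=\sum_{k\ge1}k\,\bar t_k\,\p_{\bar t_k}\log\tau_0.
\]
Differentiating in $\bar t_k$ at the origin gives
$k\,\p_{\bar t_k}\log\tau_0=\Delta^{-1}\omega_0(L,\bar L^k)=\Delta^{-1}(Y^k)_{0,-1}$.
This agrees with~\eqref{onepoint}, because $\p_{s_k}=\e^{-1}\p_{\bar t_k}$. We conclude that
\[
f|_{\theta=0}-f|_{\theta=0,\,\bs=0}=\log\Theta_0(\ba,\bs/\e).
\]
Finally, replace $x$ by $x+q\e/2$. Since $G_0(x+q\e/2)=G(x)$ and
$\chi_\lambda(\ba)=\Delta^{-|\lambda|}\dim\lambda/|\lambda|!$, we obtain~\eqref{hodge}.
\end{proof}

\subsection{Hypermaps}

\begin{proof}[Proof of Corollary~\ref{hyper}]
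Let $a_k=\delta_{k,m}/m$. The Frobenius formula and the content formula for
$\sum_{\rho\in S_d}N^{\#\text{cycles}(\rho)}\rho$ (see, e.g.,~\cite[Section~2]{F}) give
\[
\cZ_N(\bt)=\sum_\lambda\chi_\lambda(\bt)\chi_\lambda(\ba)\prod_{(i,j)\in\lambda}(N+j-i).
\]
Take $R=\QQ(N)$ and the dressing pair of~\eqref{diag2} with $h_n/h_{n-1}=N+n$.
This pair is graded, and its tau-function satisfies $\tau_n(\bt,0)/\tau_n(0)=\cZ_{N+n}(\bt)$.
The blocks $(W^{(r)},\bar W^{(r)})$ are again of the form~\eqref{diag2}.
For them $\ba$ is replaced by $(1/m,0,0,\dots)$, and the ratios of consecutive diagonal entries are
\[
\frac{h_n}{h_{n-m}}=(N+n)(N+n-1)\cdots(N+n-m+1)=G\Bigl(N+n-\frac{m-1}2\Bigr)\Big|_{\kappa=m,\ \e=1}.
\]
By~\eqref{diag2} and Theorem~\ref{thm4}, the normalized reduced tau-function constructed in
Section~\ref{construction} therefore satisfies
\[
\frac{\sigma_n(\bs,0)}{\sigma_n(0)}=\exp F\Bigl(N+n-\frac{m-1}2,\,\bs;\,1\Bigr).
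\]
Now~\eqref{hypereq} follows from~\eqref{exact}.
The second assertion follows from Corollary~\ref{kernel}, since the kernels are unaffected by constant factors.
\end{proof}

\end{document}
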